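\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

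\begin{document}
\title[Dissipative extensions in domains with corners]{Dissipative Extensions of Symmetric Hyperbolic Systems in Domains with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a symmetric first order system with Lipschitz coefficients on a domain with convex corners of any codimension and noncharacteristic faces. A strictly dissipative boundary condition on the faces, together with its adjoint, defines a dual pair $(A,\wt A)$. We show that this pair has exactly one proper maximally dissipative extension, namely the restriction of $\wt A^*$ to the functions with square integrable boundary values. No ellipticity is assumed. The main step is to prove that weak solutions with square integrable boundary values are strong solutions. Applications to the linearized Euler equations and to a Dirac operator are given. Finally, we prove that the corresponding initial-boundary value problem is well posed even if the coefficients and the boundary condition depend on time.
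\end{abstract}

\maketitle

\section{Introduction}
Our aim is to determine the proper dissipative extensions of the dual pairs that arise from symmetric hyperbolic systems
\begin{equation}\label{eq:system}
\partial_tu+Lu=0,\qquad L=\sum_{j=1}^d a_j(x)\partial_j+b(x),
\end{equation}
when a strictly dissipative boundary condition is prescribed on the faces of a domain with corners, such as a cube. The question is whether the condition on the faces determines the evolution, or whether energy can enter or leave through the edges and vertices.

Phillips \cite{Phillips} developed the extension theory of dissipative operators in order to find the well posed boundary conditions for \eqref{eq:system}. Fischbacher, Naboko and Wood \cite{FNW} gave an abstract criterion for a proper extension of a dual pair to be dissipative, and a sufficient condition for the proper maximally dissipative extension to be unique. Their examples are ordinary differential operators. For an abstract treatment aimed at first order systems, see \cite{EGC}. To apply any of these theories to a partial differential operator, one has to compute the boundary form on functions that are merely weak solutions.

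On smooth domains this is done with the mollifiers of Friedrichs \cite{F44,F58}, applied in the tangential directions. In this way Lax and Phillips \cite{LP} proved that weak solutions are strong solutions for noncharacteristic boundaries, and Rauch \cite{Rauch} treated boundaries that are characteristic of constant multiplicity. At a vertex there is no tangential direction. Corners of codimension two have been studied, under various hypotheses, by Sarason \cite{Sarason}, Osher \cite{Osher}, Huang and Temam \cite{HT} and Benoit \cite{Benoit}, among others.

The closest earlier work is that of Halpern and Rauch \cite{HR16,HR17}, which includes trihedral corners. For strictly dissipative conditions, a duality argument produces solutions with square integrable boundary values, and the difficulty is to prove that they are unique. Halpern and Rauch proved this for time-independent systems in which $L$ is elliptic, using the Laplace transform and an $H^{1/2}$ regularity theorem. They also treated Maxwell's equations, where the divergence conditions restore ellipticity (cf.\ the density theorem of \cite{BBCD}). Without ellipticity there is no such gain of regularity.

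We remove both the ellipticity and the independence of time. To our knowledge, uniqueness for general non-elliptic systems was not known even for constant coefficients on a cube in $\R^3$. Two restrictions remain. We do not treat characteristic faces, and we allow re-entrant corners only where $L$ is elliptic.

The paper is organized as follows.

In Section 2, we fix our conventions and introduce the space $\cX$ of weak solutions with square integrable boundary values.

In Section 3, we introduce the supporting plane property, which holds in particular for all convex domains. We then show that a test function can be written, on a half-space with noncharacteristic boundary, as the image of a rapidly decreasing function under the transposed system.

In Section 4, this lets us control the averages of a weak solution near the boundary by its boundary values. It follows that smooth functions are dense in $\cX$ (Theorem \ref{thm:density}), whether or not the system is symmetric. From this we deduce that every strictly dissipative boundary condition defines a maximally dissipative operator (Theorem \ref{thm:maximal}), and that this operator is the only proper maximally dissipative extension of the dual pair defined on the faces (Theorem \ref{thm:unique}). An example shows that this extension need not be the closure of the minimal operator, and that uniqueness fails for conservative boundary conditions.

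Finally, in Section 5, we apply these results in space-time and solve the initial-boundary value problem with time-dependent coefficients (Theorem \ref{thm:time}).

\section{Definitions and conventions}
\subsection{Dissipative operators and dual pairs}
We follow the conventions of \cite{FNW}. In particular, scalar products are linear in the second argument.

\begin{definition}
A densely defined operator $A$ is {\bf dissipative} if $\Imag\langle f,Af\rangle\geq0$ on $\cD(A)$, and {\bf maximally dissipative} if in addition it has no other dissipative extension. Two densely defined operators with $A\subset\wt A^*$ form a {\bf dual pair} $(A,\wt A)$. A {\bf proper extension} of this pair is an operator $A'$ with $A\subset A'\subset\wt A^*$.
\end{definition}

\begin{proposition}[{\cite{Phillips}}]\label{prop:phillips}
If $A$ is dissipative and $A+i\lambda$ is surjective for some $\lambda>0$, then $A$ is maximally dissipative and $iA$ generates a strongly continuous semigroup of contractions.
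\end{proposition}

\subsection{First order systems and their traces}
Let $d\geq2$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain, with surface measure $\sigma$ and outer unit normal $\nu$. We use two standard facts about such domains. First,
\begin{equation}\label{eq:ahlfors}
\sigma(\partial\Omega\cap B(x,r))\leq Cr^{d-1}\qquad(x\in\R^d,\ r>0).
\end{equation}
Second, every point of $\partial\Omega$ is the center of an open ball $B$ for which there are an open ball $D$ and $\eps_0\in(0,1)$ such that
\begin{equation}\label{eq:cone}
x+\eps D\subset\Omega,\qquad (y-\eps D)\cap\Omega=\emptyset
\qquad(x\in\overline\Omega\cap B,\ y\in\partial\Omega\cap B,\ 0<\eps<\eps_0).
\end{equation}

Let $L$ be as in \eqref{eq:system}, where $a_j:\R^d\to\C^{\ell\times\ell}$ are bounded and Lipschitz and $b$ is bounded and measurable. The formal adjoint is $L^+\varphi=-\sum_j\partial_j(a_j^*\varphi)+b^*\varphi$. We write $a(x,\xi)=\sum_j\xi_ja_j(x)$ and $a_\nu(y)=a(y,\nu(y))$. Throughout the paper the boundary is assumed to be {\bf noncharacteristic}:
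\begin{equation}\label{eq:nonchar}
\|a_\nu(y)^{-1}\|\leq C_0\qquad\text{for $\sigma$-almost every }y\in\partial\Omega.
\end{equation}
For a polyhedron this is a condition on the normals of the faces only.

Put $\cH=L^2(\Omega;\C^\ell)$, $\fh=L^2(\partial\Omega;\C^\ell)$ and $[g,h]=\langle g,a_\nu h\rangle_\fh$. If $u\in\cH$ and the distribution $Lu$ belongs to $\cH$, we define
\begin{equation*}
\beta_u(\varphi)=\langle\varphi,Lu\rangle-\langle L^+\varphi,u\rangle,\qquad\varphi\in H^1(\Omega;\C^\ell).
\end{equation*}
This functional vanishes on $H^1_0$. If $u$ and $\varphi$ are Lipschitz, then $\beta_u(\varphi)=[\varphi,u]$ by the divergence theorem.

\begin{definition}
The space $\cX$ consists of all $u\in\cH$ with $Lu\in\cH$ for which there is a function $\gamma u\in\fh$, called the {\bf trace} of $u$, such that
\begin{equation}\label{eq:trace}
\beta_u(\varphi)=[\varphi,\gamma u]\qquad\text{for all }\varphi\in C^\infty(\overline\Omega;\C^\ell).
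\end{equation}
We set $\|u\|_\cX^2=\|u\|^2+\|Lu\|^2+\|\gamma u\|_\fh^2$.
\end{definition}

The trace is unique by \eqref{eq:nonchar}. The identity \eqref{eq:trace} passes to limits, so $\cX$ is a Hilbert space, and by mollification \eqref{eq:trace} holds for all Lipschitz $\varphi$. For smooth real $\chi$ we have $\beta_{\chi u}(\varphi)=\beta_u(\chi\varphi)$, so multiplication by $\chi$ preserves $\cX$.

\begin{proposition}[Friedrichs' lemma, \cite{F44}, {\cite[Lemma 17.1.5]{Hormander}}]\label{prop:friedrichs}
Let $\rho\in C_c^\infty(\R^d)$ with $\int\rho=1$, and let $J_\eps U(x)=\int\rho(z)U(x+\eps z)\,dz$. For every $U\in L^2(\R^d;\C^\ell)$, we have $LJ_\eps U-J_\eps LU\to0$ in $L^2(\R^d;\C^\ell)$ as $\eps\to0$.
\end{proposition}

\subsection{Boundary conditions}
We call $L$ {\bf symmetric} if all $a_j$ are Hermitian. In that case $[\cdot,\cdot]$ is a Hermitian form and
\begin{equation*}
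L+L^+=2Z,\qquad\text{where}\qquad Z=\tfrac12\Big(b+b^*-\sum_j\partial_ja_j\Big)
\end{equation*}
is a bounded Hermitian matrix function.

\begin{definition}
Let $L$ be symmetric. For a closed subspace $\cN\subset\fh$, let $\wt\cN$ be the set of all $h\in\fh$ with $[h,g]=0$ for all $g\in\cN$. We call $\cN$ a {\bf strictly dissipative boundary condition} if for some $c>0$
\begin{equation*}
[g,g]\geq c\|g\|^2\quad(g\in\cN)\qquad\text{and}\qquad[h,h]\leq0\quad(h\in\wt\cN).
\end{equation*}
\end{definition}

The second inequality is the usual maximality requirement. It says that no more conditions than necessary are imposed.

\begin{example}\label{ex:local}
Let $N(y)\subset\C^\ell$ be a measurable family of subspaces. Suppose that $\langle z,a_\nu(y)z\rangle\geq c|z|^2$ on $N(y)$ and that $\dim N(y)$ is the number of positive eigenvalues of $a_\nu(y)$. By Sylvester's law of inertia, the form of $a_\nu(y)$ is negative on $\wt N(y)=(a_\nu(y)N(y))^\perp$. Hence $\cN=\{g\in\fh:g(y)\in N(y)\text{ a.e.}\}$ is strictly dissipative. Such conditions are called {\bf local}. The simplest choice for $N(y)$ is the positive spectral subspace of $a_\nu(y)$, which means that nothing enters $\Omega$.
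\end{example}

\begin{lemma}\label{lem:krein}
If $\cN$ is strictly dissipative, then $\fh=\cN\dotplus\wt\cN$ with bounded projections $\Pi$ onto $\cN$ and $\wt\Pi$ onto $\wt\cN$. Moreover, there is $c'>0$ with $-[h,h]\geq c'\|h\|^2$ on $\wt\cN$.
\end{lemma}
\begin{proof}
The form $[\cdot,\cdot]$ is an equivalent scalar product on $\cN$. By the Riesz theorem, for every $k\in\fh$ there is a unique $\Pi k\in\cN$, depending boundedly on $k$, with $[g,\Pi k]=[g,k]$ for all $g\in\cN$. This is the decomposition. For $h\in\wt\cN$, the Cauchy--Schwarz inequality for the semidefinite form on $\wt\cN$ gives
\begin{equation*}
\|a_\nu h\|^2=[a_\nu h,h]=[\wt\Pi a_\nu h,h]\leq C\|a_\nu h\|\,\big|[h,h]\big|^{1/2}.
\end{equation*}
The last assertion now follows from \eqref{eq:nonchar}.
\end{proof}

\section{The supporting plane property}
In this section $L$ need not be symmetric.

\begin{definition}
The pair $(L,\Omega)$ has the {\bf supporting plane property} if there are $C_1>0$ and $\alpha\in(0,1]$ such that almost every $y\in\partial\Omega$ satisfies at least one of the following conditions:
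\begin{itemize}
\item[(S)] $(x-y)\cdot\nu(y)\leq C_1|x-y|^{1+\alpha}$ for all $x\in\Omega$;
\item[(E)] $\|a(y,\xi)^{-1}\|\leq C_1$ for all real unit vectors $\xi$.
\end{itemize}
\end{definition}

\begin{example}
Condition (S) holds almost everywhere if $\Omega$ is convex or of class $C^{1,\alpha}$. It therefore also holds if the Lipschitz domain $\Omega$ is a finite intersection of such domains. Since (S) matters only for $x$ near $y$, this covers domains which are locally $C^{1,\alpha}$-diffeomorphic to $(0,\infty)^k\times\R^{d-k}$, that is, curvilinear polyhedra with corners of any codimension $k$. If $L$ is elliptic on $\partial\Omega$, then (E) holds and $\Omega$ may be any Lipschitz domain.
\end{example}

We will need to solve a matrix differential equation on a half-line, with bounds that depend smoothly on the matrix. Spectral projections are unsuitable for this, because they jump when an eigenvalue crosses the dividing line. We therefore average the projections belonging to several lines.

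\begin{lemma}\label{lem:split}
Let $n=\ell^2+1$. There is a smooth map $Q:\C^{\ell\times\ell}\to\C^{\ell\times\ell}$ such that $Q(M)$ commutes with $M$ and the following holds. For every derivative $\partial^\beta$ with respect to the real and imaginary parts of the entries of $M$, there are $C$ and $k$ such that for all $M$ and all $t\geq0$,
\begin{align*}
\big\|\partial^\beta\big(e^{tM}Q(M)\big)\big\|&\leq C(1+\|M\|)^ke^{-t},\\
\big\|\partial^\beta\big(e^{-tM}(I-Q(M))\big)\big\|&\leq C(1+\|M\|)^ke^{nt}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\mu_1,\dots,\mu_\ell$ be the eigenvalues of $M$. For $m=1,\dots,n$, put
\begin{equation*}
\delta_m(M)=\det\big(2m+M\otimes I+I\otimes\overline M\big)=\prod_{i,j=1}^\ell(2m+\mu_i+\overline{\mu_j}).
\end{equation*}
This is a polynomial in the real coordinates of $M$. The $n$ open discs of radius one around the points $-2m$ are disjoint, so one of them contains none of the $\ell^2$ numbers $\mu_i+\overline{\mu_j}$. Hence $\max_m|\delta_m(M)|\geq1$. Choose $\psi\in C^\infty(\R;[0,1])$ with $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on $[1,\infty)$. The functions
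\begin{equation*}
\omega_m=\frac{\psi(|\delta_m|^2)}{\sum_{m'}\psi(|\delta_{m'}|^2)}
\end{equation*}
form a smooth partition of unity, and each of their derivatives is polynomially bounded in $\|M\|$.

The support of $\omega_m$ lies in the open set $O_m=\{|\delta_m|>1/2\}$. The factor of $\delta_m$ with $i=j$ equals $2(m+\Real\mu_i)$, and every factor is $O(1+\|M\|)$. Thus, for $M\in O_m$,
\begin{equation}\label{eq:gap}
|m+\Real\mu_i|\geq C^{-1}(1+\|M\|)^{-\ell^2}\qquad(i=1,\dots,\ell).
\end{equation}
For such $M$, let $Q_m$ be the Riesz projection for the eigenvalues with $\Real\mu_i<-m$. The line $\Real\zeta=-m$ cuts the disc $|\zeta|<\|M\|+n+1$ into a left and a right part, with boundaries $\Gamma_-$ and $\Gamma_+$. We have
\begin{equation*}
e^{tM}Q_m=\frac1{2\pi i}\int_{\Gamma_-}e^{t\zeta}(\zeta-M)^{-1}d\zeta,\qquad
e^{-tM}(I-Q_m)=\frac1{2\pi i}\int_{\Gamma_+}e^{-t\zeta}(\zeta-M)^{-1}d\zeta.
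\end{equation*}
Here $|e^{t\zeta}|\leq e^{-t}$ on $\Gamma_-$ and $|e^{-t\zeta}|\leq e^{nt}$ on $\Gamma_+$. By \eqref{eq:gap} and Cramer's rule, the resolvent is polynomially bounded in $\|M\|$ on both contours, and so are their lengths. The contours may be kept fixed under small changes of $M$, and each derivative of the resolvent is a finite sum of products of resolvents and constant matrices. So both estimates hold for $Q_m$ on $O_m$. Since $I-\sum_m\omega_mQ_m=\sum_m\omega_m(I-Q_m)$, the map $Q=\sum_m\omega_mQ_m$ has the required properties.
\end{proof}

The first part of the next lemma is the central tool of this paper. On the Fourier side it is a global and uniform division with remainder, in the spirit of the Malgrange division theorem \cite[Section 7.5]{Hormander}. The second part is the familiar device of matching moments.

\begin{lemma}\label{lem:sweep}
Let $\rho\in C_c^\infty(\R^d)$ and $K>0$. Let $a_1,\dots,a_d$ be constant matrices with $\|a_j\|\leq K$, and write $a(\xi)=\sum_j\xi_ja_j$. For a smooth matrix function $\Phi$ on $\R^d$, put
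\begin{equation*}
r=-\sum_j(\partial_j\Phi)\,a_j-\rho I.
\end{equation*}
\begin{itemize}
\item[(i)] If $\nu$ is a unit vector and $\|a(\nu)^{-1}\|\leq K$, then there is a Schwartz function $\Phi$ such that $r(z)=0$ whenever $z\cdot\nu\leq1$. Each Schwartz seminorm of $\Phi$ is bounded by a constant depending only on $\rho$, $K$ and $\ell$.
\item[(ii)] If $\|a(\xi)^{-1}\|\leq K$ for all unit vectors $\xi$, and $D$ is an open ball, then there is a smooth $\Phi$ such that $r=0$ outside $-D$ and $|\Phi(z)|+|\nabla\Phi(z)|\leq C(1+|z|)^{-d-2}$. The constant depends only on $\rho$, $K$, $\ell$ and $D$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Complete $\nu$ to an orthonormal basis $e_1,\dots,e_{d-1},\nu$. Use the coordinates $z'_k=z\cdot e_k$ and $t=-z\cdot\nu$, and let a hat denote the Fourier transform in $z'$. In terms of $\Psi=\Phi\,a(\nu)$, we have to solve
\begin{equation}\label{eq:ode}
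\partial_t\widehat\Psi(t,\eta)=\widehat\Psi(t,\eta)M(\eta)+\widehat\rho(t,\eta)I,\qquad M(\eta)=i\,a(\nu)^{-1}\sum_{k}\eta_ka(e_k),
\end{equation}
for $t\geq-1$. With $M=M(\eta)$ and $Q=Q(M(\eta))$ from Lemma \ref{lem:split}, define
\begin{equation*}
Y(t,\eta)=\int_{-\infty}^te^{(t-s)M}Q\,\widehat\rho(s,\eta)\,ds-\int_t^\infty e^{-(s-t)M}(I-Q)\,\widehat\rho(s,\eta)\,ds.
\end{equation*}
This matrix commutes with $M$ and solves \eqref{eq:ode} for all $t$.

Let $\rho$ be supported in $\{|z|\leq T\}$. Then $\widehat\rho(s,\cdot)$ vanishes for $|s|\geq T$, and its Schwartz seminorms are bounded uniformly in $s$ and in the choice of basis. The second integral vanishes for $t\geq T$, and for $t\geq-2$ it involves only $0\leq s-t\leq T+2$. The map $\eta\mapsto M(\eta)$ is linear, with norm bounded in terms of $K$. Lemma \ref{lem:split} therefore gives
\begin{equation*}
\|\partial_\eta^\beta Y(t,\eta)\|\leq C_{\beta,k}(1+|\eta|)^{-k}e^{-t}\qquad(t\geq-2)
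\end{equation*}
for all $\beta$ and $k$. By \eqref{eq:ode}, the same bounds hold for all $t$-derivatives of $Y$. Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,-2]$ and $\theta=1$ on $[-1,\infty)$. Then $\widehat\Psi=\theta(t)Y$ defines a Schwartz function with the required properties.

(ii) Choose $\rho'\in C_c^\infty(-D)$ with the same moments as $\rho$ up to order $d+3$. With the full Fourier transform $\mathcal F$, define $\Phi$ by
\begin{equation*}
\mathcal F\Phi(\xi)=i\,\mathcal F(\rho-\rho')(\xi)\,a(\xi)^{-1}.
\end{equation*}
Then $r=-\rho'I$. The function $\mathcal F(\rho-\rho')$ vanishes to order $d+4$ at the origin, and $a(\xi)^{-1}$ is homogeneous of degree $-1$. Hence $\mathcal F\Phi$ is of class $C^{d+2}$, and its derivatives up to that order decrease rapidly, with uniform bounds. This gives the estimate for $\Phi$ and $\nabla\Phi$.
\end{proof}

\begin{remark}
Part (i) makes no assumption on the real zeros of $\det a(\xi)$. Glancing directions, multiple characteristics and Jordan blocks are all allowed.
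\end{remark}

\section{The main theorem}
From now on we assume that $(L,\Omega)$ has the supporting plane property. Instead of mollifying tangentially, we average over small balls inside $\Omega$. The next lemma shows that these averages stay bounded on the boundary.

\begin{lemma}\label{lem:bound}
Let $B$, $D$ and $\eps_0$ be as in \eqref{eq:cone}, and let $J_\eps$ be defined by a function $\rho\in C_c^\infty(D)$ with $\int\rho=1$. Let $u\in\cX$ and let $U$ be its extension by zero. Then for $0<\eps<\eps_0$,
\begin{equation*}
\|J_\eps U\|_{L^2(\partial\Omega\cap B)}\leq C\Big(\|\gamma u\|_\fh+\eps^{1/2}\big(\|u\|+\|Lu\|\big)\Big),
\end{equation*}
where $C$ does not depend on $u$ or $\eps$.
\end{lemma}
\begin{proof}
Fix $y\in\partial\Omega\cap B$ at which the bound in \eqref{eq:nonchar} and either (S) or (E) hold. All constants below are independent of $y$. Apply Lemma \ref{lem:sweep} to the matrices $a_j(y)$, using part (i) with $\nu=\nu(y)$ in case (S) and part (ii) in case (E). We claim that
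\begin{equation}\label{eq:residual}
|r(z)|\leq C\eps(1+|z|)^{-d-1}\qquad\text{whenever }y+\eps z\in\Omega.
\end{equation}
In case (E), $r(z)=0$ for such $z$ by \eqref{eq:cone}. In case (S), if $y+\eps z\in\Omega$ and $r(z)\neq0$, then
\begin{equation*}
\eps<\eps z\cdot\nu(y)\leq C_1\eps^{1+\alpha}|z|^{1+\alpha},\qquad\text{and so}\qquad1\leq C_1^{1/\alpha}\,\eps\,|z|^{1+1/\alpha}.
\end{equation*}
Since $r$ is a Schwartz function with uniformly bounded seminorms, \eqref{eq:residual} follows.

Applying \eqref{eq:trace} to the adjoints of the rows of a smooth matrix function $\varphi$ gives
\begin{equation}\label{eq:matrixgreen}
\int_\Omega\Big(-\sum_j\partial_j(\varphi a_j)+\varphi b\Big)u\,dx=\int_\Omega\varphi\,Lu\,dx-\int_{\partial\Omega}\varphi\,a_\nu\,\gamma u\,d\sigma.
\end{equation}
We take $\varphi(x)=\eps^{1-d}\Phi(z)$, where $z=(x-y)/\eps$. The bracket on the left is then $\eps^{-d}\rho(z)I+R(x)$, with
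\begin{equation*}
R(x)=\eps^{-d}r(z)-\eps^{-d}\sum_j(\partial_j\Phi)(z)\big(a_j(x)-a_j(y)\big)+\eps^{1-d}\Phi(z)\Big(b(x)-\sum_j\partial_ja_j(x)\Big).
\end{equation*}
Put $k_\eps(x)=\eps^{1-d}(1+|x|/\eps)^{-d-1}$. We have $\|a_j(x)-a_j(y)\|\leq C\eps|z|$. Together with \eqref{eq:residual} and the decay of $\Phi$ and $\nabla\Phi$, this shows that $|\varphi(x)|$ and $|R(x)|$ are at most $Ck_\eps(x-y)$ on $\Omega$. The bound for $\varphi$ also holds on $\partial\Omega$. Since $\int_\Omega\eps^{-d}\rho(z)u(x)\,dx=J_\eps U(y)$, we obtain from \eqref{eq:matrixgreen}
\begin{equation}\label{eq:pointwise}
|J_\eps U(y)|\leq C\int_\Omega k_\eps(x-y)\big(|u|+|Lu|\big)(x)\,dx+C\int_{\partial\Omega}k_\eps(x-y)|\gamma u(x)|\,d\sigma(x)
\end{equation}
for almost every $y\in\partial\Omega\cap B$.

By scaling, and by \eqref{eq:ahlfors} applied on dyadic annuli,
\begin{equation*}
\int_{\R^d}k_\eps(x)\,dx\leq C\eps,\qquad\sup_{x\in\R^d}\int_{\partial\Omega}k_\eps(x-y)\,d\sigma(y)\leq C.
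\end{equation*}
By Schur's test, the kernel $k_\eps(x-y)$ defines an operator of norm at most $C\eps^{1/2}$ from $L^2(\Omega)$ to $L^2(\partial\Omega)$, and one of norm at most $C$ on $L^2(\partial\Omega)$. The lemma follows from \eqref{eq:pointwise}.
\end{proof}

\begin{theorem}\label{thm:density}
Let $L$ be a first order system with Lipschitz leading coefficients, not necessarily symmetric. Assume that $\partial\Omega$ is noncharacteristic and that $(L,\Omega)$ has the supporting plane property. Then for every $u\in\cX$ there are $u_n\in C^\infty(\overline\Omega;\C^\ell)$ such that
\begin{equation*}
u_n\to u\ \text{ and }\ Lu_n\to Lu\ \text{ in }L^2(\Omega),\qquad u_n|_{\partial\Omega}\to\gamma u\ \text{ in }L^2(\partial\Omega).
\end{equation*}
\end{theorem}
\begin{proof}
By a partition of unity, we may assume that $u$ vanishes outside a compact subset of either $\Omega$ or a ball $B$ as in \eqref{eq:cone}. The first case follows from Proposition \ref{prop:friedrichs}.

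In the second case, let $J_\eps$ be as in Lemma \ref{lem:bound}. Let $U$ and $F$ be the extensions by zero of $u$ and $Lu$, and put $u_\eps=(J_\eps U)|_{\overline\Omega}$. For small $\eps$, the functions $J_\eps U$, $J_\eps LU$ and $J_\eps F$ vanish outside $B$. For $x\in\Omega\cap B$ we have $x+\eps D\subset\Omega$, so $J_\eps LU(x)=J_\eps F(x)$. Hence $J_\eps LU=J_\eps F$ on $\Omega$, and Proposition \ref{prop:friedrichs} shows that $u_\eps\to u$ and $Lu_\eps\to Lu$ in $\cH$.

By Lemma \ref{lem:bound}, the traces of $u_\eps$ are bounded in $\fh$. So $u_\eps$ is bounded in the Hilbert space $\cX$. Since $\cX$ embeds continuously and injectively into $\cH$, the only possible weak limit point is $u$. Thus $u$ lies in the weak closure of the subspace $C^\infty(\overline\Omega;\C^\ell)$ of $\cX$, which is also its norm closure.
\end{proof}

For symmetric $L$, the operator $L^+=2Z-L$ is continuous from $\cX$ to $\cH$. Passing to the limit in \eqref{eq:trace} therefore shows that no energy is created or lost at the corners.

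\begin{corollary}\label{cor:green}
If $L$ is symmetric, then $\langle v,Lu\rangle-\langle L^+v,u\rangle=[\gamma v,\gamma u]$ for all $u,v\in\cX$. In particular,
\begin{equation}\label{eq:energy}
\Real\langle u,Lu\rangle=\langle u,Zu\rangle+\tfrac12[\gamma u,\gamma u]\qquad(u\in\cX).
\end{equation}
\end{corollary}

\subsection{The maximally dissipative extension}
In this subsection $L$ is symmetric and $Z\geq0$. The latter can always be arranged by adding a constant to $L$. For a strictly dissipative boundary condition $\cN$, which may be nonlocal, we define
\begin{equation*}
A_\cN:\qquad\cD(A_\cN)=\{u\in\cX:\gamma u\in\cN\},\qquad u\mapsto iLu.
\end{equation*}
Once Corollary \ref{cor:green} is known, the duality argument of Friedrichs \cite{F58} applies.

\begin{theorem}\label{thm:maximal}
Let $\cN$ be strictly dissipative and let $\lambda>0$. Then $u\mapsto((L+\lambda)u,\wt\Pi\gamma u)$ is an isomorphism of $\cX$ onto $\cH\times\wt\cN$. The operator $A_\cN$ is maximally dissipative, and $A_\cN^*$ is the restriction of $-iL^+$ to $\{v\in\cX:\gamma v\in\wt\cN\}$.
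\end{theorem}
\begin{proof}
Let $u\in\cX$ and $g=\gamma u$. Since $[g,g]=[\Pi g,\Pi g]+[\wt\Pi g,\wt\Pi g]$, the identity \eqref{eq:energy} gives
\begin{equation*}
\lambda\|u\|^2+\tfrac c2\|\Pi g\|^2\leq\|u\|\,\|(L+\lambda)u\|+C\|\wt\Pi g\|^2.
\end{equation*}
Hence $\|u\|_\cX\leq C(\|(L+\lambda)u\|+\|\wt\Pi g\|)$, so the map is injective and has closed range.

By Lemma \ref{lem:krein}, a functional annihilating this range is given by $v\in\cH$ and $h\in\wt\cN$ with
\begin{equation*}
\langle v,(L+\lambda)\varphi\rangle=[h,\wt\Pi\gamma\varphi]=[h,\gamma\varphi]\qquad(\varphi\in\cX).
\end{equation*}
Compactly supported $\varphi$ give $(L^++\lambda)v=0$, that is, $Lv=(2Z+\lambda)v$. For $\varphi\in C^\infty(\overline\Omega;\C^\ell)$ it follows that $\beta_v(\varphi)=\langle(L+\lambda)\varphi,v\rangle=[\varphi,h]$. So $v\in\cX$ and $\gamma v=h$. Now \eqref{eq:energy} yields
\begin{equation*}
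\lambda\|v\|^2+\langle v,Zv\rangle=\tfrac12[h,h]\leq0.
\end{equation*}
Therefore $v=0$ and $h=0$, and the map is surjective.

The operator $A_\cN$ is dissipative by \eqref{eq:energy}, and we have just seen that $A_\cN+i\lambda$ is surjective. Proposition \ref{prop:phillips} shows that it is maximally dissipative.

The system $L^+$ has leading coefficients $-a_j$ and the same $Z$, $\cX$ and $\gamma$ as $L$. By Lemma \ref{lem:krein}, $\wt\cN$ is strictly dissipative for it. Let $T$ be the restriction of $-iL^+$ in the statement. Then $T-i\lambda$ is surjective by the first part, and $T\subset A_\cN^*$ by Corollary \ref{cor:green}. Since $A_\cN^*-i\lambda$ is injective, $T=A_\cN^*$.
\end{proof}

Next we show that square integrability of the trace need not be imposed, because it is forced by dissipativity. Let $\cN$ be local, as in Example \ref{ex:local}. Then $\Pi$ is multiplication by the projection $\Pi(y)$ onto $N(y)$ along $\wt N(y)$. We assume that there is a compact set $\Sigma\subset\partial\Omega$ such that
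\begin{equation}\label{eq:edges}
\big|\{x\in\R^d:\dist(x,\Sigma)<\eps\}\big|\leq C\eps^2\quad(0<\eps<1)
\end{equation}
and $\Pi(\cdot)$ is locally Lipschitz on $\partial\Omega\setminus\Sigma$. For a curvilinear polyhedron with $C^{1,1}$ faces and a boundary condition that is Lipschitz on each face, $\Sigma$ is the union of the edges. Let $\Lip_\Sigma$ be the space of Lipschitz functions $\overline\Omega\to\C^\ell$ that vanish near $\Sigma$, and define
\begin{align*}
A:&\qquad\cD(A)=\{f\in\Lip_\Sigma:f|_{\partial\Omega}\in\cN\},\qquad f\mapsto iLf,\\
\wt A:&\qquad\cD(\wt A)=\{f\in\Lip_\Sigma:f|_{\partial\Omega}\in\wt\cN\},\qquad f\mapsto-iL^+f.
\end{align*}
These operators form a dual pair. The domain of $\wt A^*$ consists of the functions with $Lu\in\cH$ that satisfy the boundary condition weakly on the faces, with no restriction at the edges.

\begin{theorem}\label{thm:unique}
Every proper dissipative extension of $(A,\wt A)$ is a restriction of $A_\cN$. Consequently, $A_\cN$ is the only proper maximally dissipative extension of this dual pair.
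\end{theorem}
\begin{proof}
By \eqref{eq:trace}, we have $A\subset A_\cN\subset\wt A^*$, and $A_\cN$ is maximally dissipative by Theorem \ref{thm:maximal}. Let $A'$ be any proper dissipative extension and let $u\in\cD(A')$. Since $A'\subset\wt A^*$, we have $A'u=iLu$ and $\beta_u=0$ on $\cD(\wt A)$.

We first bound $\beta_u$ on $\cD(A)$. This step adapts the necessity argument in \cite[Theorem 4.7]{FNW}. Put $\kappa=\Real\langle u,Lu\rangle\geq0$. For $f\in\cD(A)$, dissipativity of $A'$ gives
\begin{equation*}
0\leq\Real\langle u+f,L(u+f)\rangle=\kappa+\Real\beta_u(f)+\tfrac12[f,f]+2\Real\langle Zf,u\rangle+\langle f,Zf\rangle.
\end{equation*}
Replace $f$ by $f_n=\max\{0,1-n\dist(\cdot,\partial\Omega)\}f\in\cD(A)$. This does not change $[f,f]$, and it does not change $\beta_u(f)$ because $f-f_n\in H^1_0$. As $f_n\to0$ in $\cH$, the last two terms disappear in the limit. Applying the resulting inequality to all complex multiples of $f$, we get
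\begin{equation*}
|\beta_u(f)|^2\leq2\kappa\,[f,f]\qquad(f\in\cD(A)).
\end{equation*}

Now let $\varphi\in\Lip_\Sigma$. The function $\Pi\varphi$ is Lipschitz on $\partial\Omega$ and vanishes near $\Sigma$, so it has an extension $f\in\Lip_\Sigma$. Then $f\in\cD(A)$ and $\varphi-f\in\cD(\wt A)$. Hence $\beta_u(\varphi)=\beta_u(f)$, and
\begin{equation}\label{eq:betabound}
|\beta_u(\varphi)|\leq C\kappa^{1/2}\|\Pi\varphi\|_\fh.
\end{equation}

To remove the restriction near $\Sigma$, let $\varphi$ be any Lipschitz function. Choose cutoffs $0\leq\chi_n\leq1$ with $|\nabla\chi_n|\leq n$ that vanish where $\dist(x,\Sigma)\leq1/n$ and equal one where $\dist(x,\Sigma)\geq2/n$. By \eqref{eq:edges}, the functions $(1-\chi_n)\varphi$ are bounded in $H^1$, and the measure of their supports tends to zero. Since $u$ and $Lu$ are square integrable, $\beta_u((1-\chi_n)\varphi)\to0$. As $\|\Pi\chi_n\varphi\|_\fh\leq\|\Pi\varphi\|_\fh$, the bound \eqref{eq:betabound} holds for $\varphi$.

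By the Hahn--Banach and Riesz theorems in $(\cN,[\cdot,\cdot])$, there is $g\in\cN$ with $\beta_u(\varphi)=[\Pi\varphi,g]=[\varphi,g]$ for all Lipschitz $\varphi$. This says that $u\in\cD(A_\cN)$.
\end{proof}

\begin{remark}
By \eqref{eq:energy}, the imaginary part of the numerical range of $A_\cN$ is bounded below by the essential infimum of the smallest eigenvalue of $Z$. Test functions already approach this value, so the extension does not lower the bound of $A$.
\end{remark}

\subsection{Examples}
The first example is not elliptic. The second is elliptic, and shows what can go wrong at a corner.

\begin{example}[Linearized Euler equations]
Let $\Omega\subset\R^3$ be a convex polyhedron, let $w\in\R^3$ be a mean velocity and let $c>0$ be the speed of sound. For $u=(p,v)\in\C\times\C^3$, put
\begin{equation*}
Lu=\big(w\cdot\nabla p+c\operatorname{div}v,\ (w\cdot\nabla)v+c\nabla p\big).
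\end{equation*}
The eigenvalues of $a(\xi)$ are $w\cdot\xi\pm c|\xi|$ and the double eigenvalue $w\cdot\xi$. So $L$ is not elliptic for any $w$. The boundary is noncharacteristic precisely when $\boxed{w\cdot\nu\notin\{0,c,-c\}}$ on every face. Inflow and outflow faces, subsonic or supersonic, may then meet in any way. On each face choose a constant strictly dissipative condition, for instance the absorbing condition that the incoming characteristic variables vanish. By Theorem \ref{thm:unique}, these choices and their adjoints determine exactly one proper maximally dissipative extension. By Corollary \ref{cor:green}, its semigroup loses energy only through the faces.
\end{example}

\begin{example}[A Dirac operator on a square]\label{ex:dirac}
Identify $\R^2$ with $\C$, let $\Omega=(0,1)^2$, let $\Sigma$ be its four corners, and put
\begin{equation*}
Lu=\big((\partial_1-i\partial_2)u_2,\ (\partial_1+i\partial_2)u_1\big).
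\end{equation*}
Then $Z=0$ and $\langle u,a_\nu u\rangle=2\Real(\nu u_1\overline{u_2})$. Let $\boxed{\pi/4<\vartheta\leq\pi/2}$ and impose $u_2=\tau\nu u_1$, where $\tau=e^{i\vartheta}$ on the horizontal sides and $\tau=e^{-i\vartheta}$ on the vertical sides. The boundary form then equals $|u|^2\cos\vartheta$, and the adjoint condition is $u_2=-\overline\tau\nu u_1$.

Let $s=2\vartheta/\pi-3/2\in(-1,-1/2]$ and $\zeta=-i(z-1)$. Let $\chi_0$ and $\chi_1$ be smooth real cutoffs with small supports, equal to one near the corners $0$ and $1$ respectively. Consider
\begin{equation*}
u=\chi_0\cdot\big(z^s,\,-ie^{i\vartheta}\,\overline{z^s}\big),\qquad v=\chi_1\cdot\big(\zeta^s,\,-e^{i\vartheta}\,\overline{\zeta^s}\big).
\end{equation*}
Both functions lie in $\cH$ and are annihilated by $L$ near their singular point. Using $e^{i\pi s}=ie^{2i\vartheta}$, one checks that $u$ satisfies the boundary condition and $v$ the adjoint one. Hence $u\in\cD(\wt A^*)$ and $v\in\cD(A^*)$. Neither belongs to $\cX$, since $2s\leq-1$.

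If $\vartheta<\pi/2$, the boundary condition is strictly dissipative, and Theorem \ref{thm:maximal} shows that
\begin{equation*}
\overline A\subsetneq A_\cN\subsetneq\wt A^*.
\end{equation*}
So the closure of $A$ is not maximally dissipative, and the resolvent equation for $\wt A^*$ has more than one solution. The proper maximally dissipative extension is nevertheless unique.

If $\vartheta=\pi/2$, then $A=\wt A$ is symmetric and $s=-1/2$. Computing the flux through small arcs around the two corners gives
\begin{equation*}
\Imag\langle u,A^*u\rangle=-\frac\pi2,\qquad\Imag\langle v,A^*v\rangle=\frac\pi2.
\end{equation*}
Both deficiency indices of $A$ are therefore positive, and there are infinitely many proper maximally dissipative extensions. Thus strictness cannot be omitted from Theorem \ref{thm:unique}.
\end{example}

\section{Time-dependent coefficients}
A hyperbolic operator is never elliptic in space-time, but Theorem \ref{thm:density} still applies to it. Let $\Omega$ be a bounded Lipschitz domain that satisfies (S) at almost every boundary point. Put $\Omega_T=(0,T)\times\Omega$ and $S_T=(0,T)\times\partial\Omega$, and consider
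\begin{equation*}
\cL=a_0(t,x)\partial_t+\sum_{j=1}^da_j(t,x)\partial_j+b(t,x).
\end{equation*}
Here $a_0,\dots,a_d$ are Hermitian, bounded and Lipschitz in $(t,x)$, the matrix $a_0$ is uniformly positive, and $b$ is bounded and measurable. We assume that $a_\nu=\sum_{j\geq1}\nu_ja_j$ has a uniformly bounded inverse on $S_T$. Let $N(t,y)$ be a measurable family of subspaces as in Example \ref{ex:local}. No continuity of $N$ in $t$ or $y$ is required.

\begin{theorem}\label{thm:time}
Let $F\in L^2(\Omega_T)$, $u_0\in L^2(\Omega)$ and $h\in L^2(S_T)$. There is exactly one pair $(u,g)\in L^2(\Omega_T)\times L^2(S_T)$ such that $g-h\in N$ almost everywhere and
\begin{equation}\label{eq:weak}
\int_{\Omega_T}\big(\langle\varphi,F\rangle-\langle\cL^+\varphi,u\rangle\big)=\int_{S_T}\langle\varphi,a_\nu g\rangle-\int_\Omega\langle\varphi(0),a_0(0)u_0\rangle
\end{equation}
for all smooth $\varphi$ that vanish near $t=T$. Moreover, $u\in C([0,T];L^2(\Omega))$, $u(0)=u_0$, and
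\begin{equation*}
\sup_{0\leq t\leq T}\|u(t)\|+\|g\|_{L^2(S_T)}\leq C\big(\|u_0\|+\|F\|_{L^2(\Omega_T)}+\|h\|_{L^2(S_T)}\big).
\end{equation*}
\end{theorem}
\begin{proof}
The cylinder $\Omega_T$ is a bounded Lipschitz domain in $\R^{d+1}$ and satisfies (S) almost everywhere. Its boundary is noncharacteristic, since the boundary matrix is $-a_0$ at $t=0$ and $a_0$ at $t=T$. Let $\cX$ and $Z$ now refer to $(\cL,\Omega_T)$.

For smooth $w$, put $E_w(t)=\int_\Omega\langle w,a_0w\rangle(t,x)\,dx$. The divergence theorem gives
\begin{equation}\label{eq:timeenergy}
E_w(t)+\int_0^t\!\!\int_{\partial\Omega}\langle w,a_\nu w\rangle=E_w(0)+2\int_0^t\!\!\int_\Omega\big(\Real\langle w,\cL w\rangle-\langle w,Zw\rangle\big).
\end{equation}
In particular $\sup_t\|w(t)\|\leq C\|w\|_\cX$. By Theorem \ref{thm:density}, every $w\in\cX$ therefore belongs to $C([0,T];L^2(\Omega))$, has $w(0)$ as its trace at $t=0$, and satisfies both this bound and \eqref{eq:timeenergy}.

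To prove existence, extend $N$ to $\partial\Omega_T$ by $\{0\}$ at $t=0$ and by $\C^\ell$ at $t=T$. This gives a strictly dissipative boundary condition $\cN$. Let $H\in L^2(\partial\Omega_T)$ equal $u_0$ at $t=0$, $e^{-\mu t}h$ on $S_T$, and zero at $t=T$. Here $\mu$ is chosen so large that $Z+\mu a_0-1\geq0$. Theorem \ref{thm:maximal}, applied to $\cL+\mu a_0-1$ with $\lambda=1$, provides $w\in\cX$ with
\begin{equation*}
(\cL+\mu a_0)w=e^{-\mu t}F,\qquad\gamma w-H\in\cN,\qquad\|w\|_\cX\leq C(\|F\|+\|H\|).
\end{equation*}
Then $u=e^{\mu t}w$ and its trace $g$ on $S_T$ have all the stated properties.

To prove uniqueness, let $(u,g)$ be a solution with zero data and let $T'<T$. Choose a smooth real function $\theta(t)$ that equals one on $[0,T']$ and vanishes near $T$. Testing \eqref{eq:weak} with $\theta\varphi$ shows that $\theta u\in\cX$ and $\cL(\theta u)=\theta'a_0u$. Its trace is $\theta g$ on $S_T$ and zero at $t=0$ and $t=T$. Since $g\in N$, the identity \eqref{eq:timeenergy} for $\theta u$ gives $E_u(t)\leq C\int_0^tE_u(s)\,ds$ for $t\leq T'$. By Gronwall's inequality, $u=0$ on $(0,T')\times\Omega$. As $T'$ was arbitrary, $u=0$, and then $g=0$ by \eqref{eq:weak}.
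\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm:density} holds for non-elliptic systems on arbitrary Lipschitz domains with noncharacteristic boundary. At a re-entrant corner, a bicharacteristic line can pass close to the boundary without meeting the exterior, so the half-space construction of Lemma \ref{lem:sweep} does not carry over.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBCD} F.~Ben Belgacem, C.~Bernardi, M.~Costabel and M.~Dauge, \emph{Un r\'esultat de densit\'e pour les \'equations de Maxwell}, C. R. Acad. Sci. Paris S\'er. I \textbf{324} (1997), 731--736.
\bibitem{Benoit} A.~Benoit, \emph{Probl\`emes aux limites, optique g\'eom\'etrique et singularit\'es}, PhD thesis, Universit\'e de Nantes, 2015.
\bibitem{EGC} A.~Ern, J.-L.~Guermond and G.~Caplain, \emph{An intrinsic criterion for the bijectivity of Hilbert operators related to Friedrichs' systems}, Comm. Partial Differential Equations \textbf{32} (2007), 317--341.
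\bibitem{FNW} C.~Fischbacher, S.~Naboko and I.~Wood, \emph{The proper dissipative extensions of a dual pair}, Integral Equations Operator Theory \textbf{85} (2016), 573--599.
\bibitem{F44} K.~O.~Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.
\bibitem{F58} K.~O.~Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. \textbf{11} (1958), 333--418.
\bibitem{HR16} L.~Halpern and J.~Rauch, \emph{Hyperbolic boundary value problems with trihedral corners}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 4403--4450.
\bibitem{HR17} L.~Halpern and J.~Rauch, \emph{Strictly dissipative boundary value problems at trihedral corners}, S\'eminaire Laurent Schwartz, EDP et applications (2016--2017).
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, Vols.~I and III, Springer, 1983 and 1985.
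\bibitem{HT} A.~Huang and R.~Temam, \emph{The linear hyperbolic initial and boundary value problems in a domain with corners}, Discrete Contin. Dyn. Syst. Ser. B \textbf{19} (2014), 1627--1665.
\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, \emph{Local boundary conditions for dissipative symmetric linear differential operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 427--455.
\bibitem{Osher} S.~Osher, \emph{Initial-boundary value problems for hyperbolic systems in regions with corners. I}, Trans. Amer. Math. Soc. \textbf{176} (1973), 141--164.
\bibitem{Phillips} R.~S.~Phillips, \emph{Dissipative operators and hyperbolic systems of partial differential equations}, Trans. Amer. Math. Soc. \textbf{90} (1959), 193--254.
\bibitem{Rauch} J.~Rauch, \emph{Symmetric positive systems with boundary characteristic of constant multiplicity}, Trans. Amer. Math. Soc. \textbf{291} (1985), 167--187.
\bibitem{Sarason} L.~Sarason, \emph{On weak and strong solutions of boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 237--288.
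\end{thebibliography}

\end{document}
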